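\documentclass[12pt,oneside]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\spn}[1]{\langle #1\rangle}

\title{The classification of polytopes with rational linear precision}
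\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the lattice polytopes with rational linear precision in every dimension. They are the Nakajima polytopes, and their weights are products of binomial coefficients, unique up to rescaling. Equivalently, the log-linear models with rational maximum likelihood estimator are exactly the toric binary multinomial staged tree models. This is the converse of the main theorem of Davies, Duarte, Portakal and Sorea. As applications, we prove the conjecture of Clarke and Cox that only B\'ezier simploids have strict linear precision, and we answer two questions that relate Horn matrices to lattice distances and primitive collections.
\end{abstract}

\section{Introduction}

Toric patches were introduced in Geometric Modelling by Krasauskas \cite{Kr} as a common generalisation of B\'ezier triangles and tensor product patches. Such a patch is specified by a finite set $\A\subset\Z^d$, with convex hull $P$, and a vector $w$ of positive weights. It has \emph{rational linear precision} if it can be parametrised by rational blending functions that reproduce all affine functions on $P$. Garcia-Puente and Sottile \cite{GS} showed that this happens exactly when the log-linear model $\M_{\A,w}$ has rational maximum likelihood estimator (MLE). Deciding which pairs $(\A,w)$ have this property is therefore also a problem in Algebraic Statistics.

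Graf von Bothmer, Ranestad and Sottile \cite{BRS} solved the problem for $d=2$. In higher dimensions there are answers within particular classes, such as graphical models \cite{GMS} and quasi-independence models \cite{CS}, and there are general constructions. Davies, Duarte, Portakal and Sorea defined multinomial staged trees and proved that the toric binary ones give polytopes with rational linear precision \cite[Theorem 4.1]{DDPS}. Toric fibre products give a second construction \cite{AKK,DHW}. The three-dimensional polytopes that arise as codimension zero toric fibre products were recently determined by Duarte, Lazzeri, Li, Piazza, Reinke and Wolf \cite{DL}, who record the classification for $d\geq3$ as open.

This article gives the classification for all $d$. Theorem~\ref{thm:main} states that $(\A,w)$ has rational linear precision if and only if, in suitable affine coordinates and up to rescaling,
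\[
\A=\{m\in\Z^d: 0\leq m_j\leq \ell_j(m_1,\ldots,m_{j-1})\text{ for all }j\},\qquad
w_m=\prod_{j=1}^d\binom{\ell_j(m)}{m_j}.
\]
Here each $\ell_j$ is an integral affine function that is nonnegative on the polytope cut out by the earlier inequalities. These polytopes first appeared in Nakajima's classification of toric complete intersections \cite{Nak,DHZ}. That they have rational linear precision is essentially contained in \cite{DDPS}. The new statement is that there are no others. It follows that \cite[Theorem 4.1]{DDPS} has a converse. We also prove the conjecture of Clarke and Cox on strict linear precision \cite[Conjecture 4.8]{CC}, and answer Questions 1 and 2 of \cite{DDPS} in all dimensions.

The paper is organised as follows. Section~\ref{sec:prelim} collects the results that we quote and states the questions on Horn matrices. Section~\ref{sec:nak} presents Nakajima polytopes and their trees, with examples in 2D and 3D. The classification is proved in Section~\ref{sec:main}, and the applications are in Section~\ref{sec:horn}. One local computation is deferred to Appendix~\ref{app}.

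\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and conventions}
Let $\A\subset\Z^d$ be finite and $P=\operatorname{conv}(\A)$. We do not require $\A$ to contain all lattice points of $P$. Except when discussing strict linear precision, we assume that $\A$ affinely generates $\Z^d$. This is no restriction, since passing to the lattice generated by $\A$ affects neither the model nor rational linear precision.

Positive weights $w$ are recorded in the Laurent polynomial $f_{\A,w}=\sum_{m\in\A}w_mt^m$. The variety $X_{\A,w}$ is the closure of the image of $t\mapsto[w_mt^m]_{m\in\A}$. The model $\M_{\A,w}$ consists of the distributions $(w_mt^m/f_{\A,w}(t))_{m\in\A}$ with $t\in\R^d_{>0}$. We write $\theta=(t_1\partial_1,\ldots,t_d\partial_d)$. Two Laurent polynomials are \emph{equivalent} if they are related by an invertible monomial substitution, a rescaling of the variables, and multiplication by a unit. A lattice polytope is \emph{smooth} if the primitive edge directions at each vertex form a lattice basis.

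\subsection{Rational linear precision and rational MLE}

\begin{definition}
The pair $(\A,w)$ has \emph{rational linear precision} if there are rational functions $\hat\beta_m$ on $\C^d$, for $m\in\A$, that parametrise $X_{\A,w}$, are defined and nonnegative in the interior of $P$, and satisfy $\sum_m\hat\beta_m(p)=1$ and $\sum_m\hat\beta_m(p)m=p$.

Let $\A=P\cap\Z^d$, and let $h_1,\ldots,h_r$ be the lattice distances to the facets of $P$. The pair has \emph{strict linear precision} if the second identity holds for the functions $w_m\prod_ih_i(p)^{h_i(m)}$, normalised to have sum one.
\end{definition}

We use the following three theorems.

\begin{theorem}[\cite{GS}]\label{thm:GS}
Let $f=f_{\A,w}$. The pair $(\A,w)$ has rational linear precision if and only if $\M_{\A,w}$ has rational MLE, if and only if $\theta f/f:(\C^*)^d\dashrightarrow\C^d$ is birational.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1]{Huh13}}]\label{thm:huh}
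Let $g_1,\ldots,g_k$ be nonzero Laurent polynomials and $U=(\C^*)^d\setminus V(g_1\cdots g_k)$. For generic $(p,\kappa)\in\C^d\times\C^k$, the equation $\sum_a\kappa_a\,\theta g_a/g_a=p$ has exactly $(-1)^d\chi(U)$ solutions in $U$.
\end{theorem}

In particular, $\theta f/f$ is birational if and only if $(-1)^d\chi((\C^*)^d\setminus V(f))=1$. The last theorem is read off from the list in \cite[Theorem 1]{BRS}, which allows complex coefficients.

\begin{theorem}[\cite{BRS}]\label{thm:BRS}
If $f\in\C[t_1^{\pm1},t_2^{\pm1}]$ and $\theta f/f$ is birational, then the Newton polygon of $f$ is a triangle or a quadrilateral.
\end{theorem}

\subsection{Horn matrices and primitive collections}
A rational MLE can be written as $\nu\mapsto\bigl(\gamma_m\prod_i(H\nu)_i^{H_{im}}\bigr)_{m\in\A}$, where $\nu$ is the data vector and $H$ is an integer matrix with column sums zero \cite{Huh14,DMS}. We then call $H$ a \emph{Horn matrix} for $(\A,w)$. Adding up proportional rows and deleting zero rows produces the \emph{minimal} Horn matrix. Its nonnegative rows form its \emph{positive part}.

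A \emph{primitive collection} is a minimal set $I$ of facets of $P$ with empty intersection. Put $h_I=\sum_{i\in I}h_i$. The matrix $M_{\A,\Sigma_P}$ has a row $(h_i(m))_{m\in\A}$ for each facet and a row $(-h_I(m))_{m\in\A}$ for each primitive collection. The following questions, for pairs with rational linear precision, were formulated in \cite{DDPS} on the basis of \cite{CC}.

\begin{question}\label{q1}
Does the positive part of the minimal Horn matrix consist of the rows $(h_i(m))_{m\in\A}$?
\end{question}
\begin{question}\label{q2}
Is $M_{\A,\Sigma_P}$ a Horn matrix for $(\A,w)$?
\end{question}

In \cite{DDPS} both are studied for polygons and for a family of prismatoids, and Question~\ref{q2} is shown to have a negative answer in general.

\section{Nakajima polytopes and their trees}\label{sec:nak}

\begin{definition}\label{def:nak}
Start from $f_0=1$. Given $f_{j-1}=\sum_mw_mt^m$, with Newton polytope $P_{j-1}\subset\R^{j-1}$, choose an affine function $\ell_j:\Z^{j-1}\to\Z$ that is nonnegative on $P_{j-1}$, and set
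\begin{equation}\label{eq:step}
f_j=\sum_mw_mt^m(1+t_j)^{\ell_j(m)}.
\end{equation}
We call $f_d$ a \emph{Nakajima polynomial}. Its Newton polytope is
\[
P_d=\{p\in\R^d:0\leq p_j\leq\ell_j(p_1,\ldots,p_{j-1})\text{ for all }j\},
\]
and the coefficient of $t^m$ is $\prod_j\binom{\ell_j(m)}{m_j}$ for every lattice point $m$ of $P_d$. A \emph{Nakajima polytope} is a polytope that is lattice equivalent to some $P_d$.
\end{definition}

\begin{proposition}\label{prop:tree}
Let $f_{\A,w}=f_d$ be a Nakajima polynomial with $\dim P_d=d$. Then $\M_{\A,w}$ is the model of a toric binary multinomial staged tree. The blending functions with linear precision are
\[
\hat\beta_m(p)=\prod_{j=1}^d\binom{\ell_j(m)}{m_j}\Bigl(\frac{p_j}{\ell_j(p)}\Bigr)^{m_j}\Bigl(1-\frac{p_j}{\ell_j(p)}\Bigr)^{\ell_j(m)-m_j}.
\]
\end{proposition}

\begin{proof}
Take $d$ coins with biases $\vartheta\in(0,1)^d$. For $j=1,\ldots,d$ in turn, toss coin $j$ exactly $\ell_j(m_1,\ldots,m_{j-1})$ times and let $m_j$ be the number of heads. The event tree of this experiment is a binary multinomial staged tree with one stage for each coin. (Florets of degree zero are contracted, as in \cite[Section 5.2]{DDPS}.) The outcome $m$ has probability
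\[
\pi_m(\vartheta)=w_m\prod_j\vartheta_j^{m_j}(1-\vartheta_j)^{\ell_j(m)-m_j}.
\]
This is proportional to $w_mt^m$, where $t_j=\frac{\vartheta_j}{1-\vartheta_j}\prod_{k>j}(1-\vartheta_k)^{a_{kj}}$ and $a_{kj}$ is the coefficient of $m_j$ in $\ell_k$. The map $\vartheta\mapsto t$ is triangular, and is a bijection onto $\R^d_{>0}$. So the model of the tree is $\M_{\A,w}$. The exponent vector $(m_j,\ell_j(m)-m_j)_j$ of a root-to-leaf path is an injective affine function of $m$. Hence the toric ideal of the tree is the ideal of $X_{\A,w}$, and the tree is toric.

The mean $p=\sum_m\pi_m(\vartheta)m$ satisfies $p_j=\vartheta_j\ell_j(p)$. In the interior of $P_d$ we have $0<p_j<\ell_j(p)$, and solving for $\vartheta_j$ gives the formula for $\hat\beta_m$.
\end{proof}

\begin{example}\label{ex:low}
In 2D, the choice $\ell_1=b$, $\ell_2=a+e(b-p_1)$ gives the triangles, rectangles and trapezoids of \cite{BRS}. In 3D we obtain the polytopes
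\[
0\leq p_1\leq a,\qquad 0\leq p_2\leq b_0+b_1p_1,\qquad 0\leq p_3\leq c_0+c_1p_1+c_2p_2,
\]
with integer parameters such that each upper bound is nonnegative on the preceding polytope. They include the prismatoids of \cite[Section 3.2]{DDPS}.
\end{example}

The next lemma concerns polynomials. For the analogous fact about Minkowski summands of Nakajima polytopes, see \cite[Proposition 4.10]{CLL}.

\begin{lemma}\label{lem:factor}
Every factor of a Nakajima polynomial in $\C[t_1^{\pm1},\ldots,t_d^{\pm1}]$ is a unit times a Nakajima polynomial.
\end{lemma}

\begin{proof}
We use induction on $d$. Write $\ell_d(m)=a_0+a\cdot m$, and invert $1+t_d$. The substitution $\sigma:t_i\mapsto t_i(1+t_d)^{a_i}$, for $i<d$, is an automorphism of the resulting ring, and $f_d=(1+t_d)^{a_0}\sigma(f_{d-1})$. So a factor $g$ of $f_d$ is a monomial times $(1+t_d)^e\sigma(g')$, where $e\in\Z$ and $g'$ divides $f_{d-1}$. By induction we may take $g'=\sum w'_mt^m$ to be a Nakajima polynomial. Up to a unit, $g=\sum w'_mt^m(1+t_d)^{e+a\cdot m}$. Since $g$ is a Laurent polynomial, $e+a\cdot m\geq0$ on the support of $g'$.
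\end{proof}

\section{The classification}\label{sec:main}

In this section we prove our main theorem.

\begin{theorem}\label{thm:main}
Let $\A$ be a finite set that affinely generates $\Z^d$, and let $w$ be a vector of positive weights. The following are equivalent:
\begin{enumerate}
\item[(1)] The pair $(\A,w)$ has rational linear precision.
\item[(2)] After an affine automorphism of $\Z^d$, the set $\A$ consists of all lattice points of a polytope $P_d$ as in Definition~\ref{def:nak}, and $w_m=b_0\prod_{j=1}^db_j^{m_j}\binom{\ell_j(m)}{m_j}$ for some $b_0,\ldots,b_d>0$.
\item[(3)] The model $\M_{\A,w}$ is the model of a toric binary multinomial staged tree.
\end{enumerate}
Moreover, the polytope determines the weights in (1) up to the choice of $b_0,\ldots,b_d$.
\end{theorem}

The main point is (1)$\Rightarrow$(2). We first treat the case in which no negative row of the Horn matrix vanishes at a vertex; there the polytope turns out to be smooth. If some negative row does vanish at a vertex, we multiply the polynomial by a new factor without changing the Euler characteristic in Theorem~\ref{thm:huh}. This can be done only finitely often, so the original polynomial divides one from the smooth case.

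\subsection{Birational forms and their rows}
It is convenient to homogenise. Let $M$ be a lattice of rank $d+1$, with dual lattice $N$ and torus $T=\Hom(M,\C^*)$. For $\omega\in N$ and $\zeta\in\C^*$, let $\zeta^\omega\in T$ be the point $m\mapsto\zeta^{\omega(m)}$.

A \emph{form} is an element $f=\sum w_mt^m$ of $\C[M]$ whose support spans $M_\R$ and lies in $\{u=1\}$ for some $u\in N$. Let $P$ be its Newton polytope, $C$ the cone over $P$, and $K\subset N_\R$ the dual cone. We identify the faces of $P$ with the nonzero faces of $C$. For a face $F$, we write $\spn F$ for its complex linear span and $f_F$ for the sum of the terms of $f$ on $F$. Facet normals are primitive and inward, so they are the lattice distance functions. Define
\[
\mu_f:T\to M_\C,\qquad\mu_f(t)=\sum_mw_mt^m\,m.
\]
Then $u\circ\mu_f=f$. We call $f$ \emph{birational} if $\mu_f$ is birational, and denote the inverse by $\psi$. A Laurent polynomial $g(t_1,\ldots,t_d)$ with $d$-dimensional Newton polytope is identified with the form $t_0g$. This form is birational exactly when $\theta g/g$ is.

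The first lemma is the Horn uniformisation of \cite{Huh14} in this setting.

\begin{lemma}\label{lem:horn}
If $f$ is birational, there are $c\in T$, pairwise nonproportional primitive vectors $\rho\in N$, and nonzero integers $\epsilon_\rho$ such that
\begin{equation}\label{eq:horn}
\psi(p)=c\prod_\rho\rho(p)^{\epsilon_\rho\rho},\qquad\text{that is,}\qquad\psi(p)^m=c^m\prod_\rho\rho(p)^{\epsilon_\rho\rho(m)}\quad(m\in M).
\end{equation}
\end{lemma}

\begin{proof}
Pulling back $df=\langle\mu_f,d\log t\rangle$ gives $du=\langle p,d\log\psi\rangle$. Let $D\subset M_\C$ be a prime divisor, and let $b\in N$ be the function $m\mapsto\ord_D\psi^m$. Taking residues along $D$ shows that $b(p)=0$ on $D$. So either $b=0$ or $D=b^\perp$. A rational function on $M_\C$ is determined up to a constant by its divisor.
\end{proof}

We call the vectors $\rho$ the \emph{rows} of $f$, and $\epsilon_\rho$ their \emph{exponents}. The derivative of $\log\psi$ is the Hessian of $\sum_\rho\epsilon_\rho\rho\log\rho$. Since $\mu_f\circ\psi=\mathrm{id}$,
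\begin{equation}\label{eq:nondeg}
\Hess\Bigl(\sum_\rho\epsilon_\rho\rho\log\rho\Bigr)\text{ is nondegenerate wherever no row vanishes.}
\end{equation}

\begin{definition}
A birational form is \emph{admissible} if no hyperplane $\rho^\perp$, with $\rho$ a row, meets the interior of $C$. We then choose the signs so that all rows lie in $K$. A row is \emph{positive} or \emph{negative} according to the sign of its exponent. It is a \emph{boundary row} if it vanishes at a vertex of $P$. We write $D_f$ for the formal sum $\sum_\rho\epsilon_\rho[\rho]$, with the convention $[k\rho]=k[\rho]$ for $k>0$.
\end{definition}

\subsection{Faces and quotients}
That rational MLE passes to faces is known \cite{CS,AOW}. We need to keep track of the rows as well.

\begin{lemma}\label{lem:faces}
Let $f$ be a birational form.
\begin{enumerate}
\item[(1)] Every facet normal of $C$ is a row with exponent $1$.
\item[(2)] For every face $F$, the form $f_F$ on $M\cap\spn F$ is birational. Its inverse is obtained from \eqref{eq:horn} by restricting $p$ and $m$ to $\spn F$ and omitting the rows that vanish on $F$.
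\item[(3)] If $f$ is admissible, then so is $f_F$, and the positive rows of $f$ are exactly the facet normals.
\end{enumerate}
\end{lemma}

\begin{proof}
First note that $\mu_g$ is dominant for every form $g=\sum w_mt^m$. Indeed, by the Cauchy--Binet formula its logarithmic Jacobian is $\sum_B\det(B)^2\prod_{m\in B}w_mt^m$, where $B$ runs over the bases of $M_\R$ in the support. A generic linear function attains its least sum on a unique basis, so this polynomial is nonzero.

The case $d=0$ is clear. Otherwise let $F$ be a facet with normal $h$. Choose coordinates $t=(t',z)$ in which $h$ is the degree in $z$, and write $f=f_F(t')+z^ef_e(t')+O(z^{e+1})$ with $f_e\neq0$. Then $\mu_f$ extends across $z=0$, with
\[
\mu_f=\bigl(\mu_{f_F}(t')+O(z),\ ez^ef_e(t')+O(z^{e+1})\bigr).
\]
At a generic point of $\{z=0\}$ this map has local degree $e$. Hence $1=\deg\mu_f\geq e\deg\mu_{f_F}$. So $f_F$ is birational, $e=1$, and the extended map is locally biholomorphic at such a point. Its local inverse is $\psi$, which gives (1), and (2) for facets. Iterating gives (2) for all faces.

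The first claim of (3) follows from (2). Let $\rho$ be a positive row. For $m$ in the support of $f$, the function $\psi^m$ is regular at a generic point of $\rho^\perp$, and vanishes there if $\rho(m)>0$. The identity $p=\sum w_m\psi(p)^mm$ shows that $\rho^\perp$ is spanned by the $m$ in the support with $\rho(m)=0$. So $\rho$ is a facet normal.
\end{proof}

Now let $f$ be admissible and let $F\neq0,C$ be a face. Put $G=K\cap F^\perp$ and $\bar M=M/(M\cap\spn F)$, and denote images in $\bar M_\C$ by bars. The cone $\bar C$ is dual to $G$, and $T_G=\Hom(\bar M,\C^*)$ is a subtorus of $T$. Split \eqref{eq:horn} as
\[
\psi(p)=\psi_G(\bar p)\,\psi'(p),\qquad\psi_G(\bar p)=\prod_{\rho\in G}\rho(\bar p)^{\epsilon_\rho\rho}\in T_G,\qquad\text{and put}\quad\lambda=\sum_{\rho\in G}\epsilon_\rho\rho.
\]

\begin{lemma}\label{lem:quot}
With this notation:
\begin{enumerate}
\item[(1)] The function $\lambda$ equals $1$ on the primitive generator of every ray of $\bar C$.
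\item[(2)] There is an admissible form $f_G$ on $\bar M$, supported in $\{\lambda=1\}$, with cone $\bar C$ and inverse $\psi_G$. Its rows are the rows of $f$ in $G$, with the same exponents.
\item[(3)] Let $Y$ be the set of $(s,p)\in T_G\times M_\C$ such that $\mu_{f_G}(s)=\bar p$ and $\rho(p)\neq0$ for all rows $\rho\notin G$. The morphism $\Xi:Y\to T$, $(s,p)\mapsto s\,\psi'(p)$, is injective and satisfies $\mu_f(\Xi(s,p))=p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A ray of $\bar C$ is the image of a face $F'$ that has $F$ as a facet. Apply Lemma~\ref{lem:faces}(1) to $f_{F'}$. By Lemma~\ref{lem:faces}(2), it says that $\lambda|_{F'}$ is the primitive normal of $F$ in $F'$.

(2) By (1), $\lambda(m)\geq1$ for all $m\notin F$ in the support of $f$. Fix $q$ in the relative interior of $F$, where $\psi'$ is regular, and set
\[
f_G(s)=\sum_{\lambda(m)=1}w_m\,\psi'(q)^m\,s^{\bar m}.
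\]
For generic $\sigma\in M_\C$ we have $\psi(q+\varepsilon\sigma)=\varepsilon^\lambda\psi_G(\bar\sigma)\psi'(q+\varepsilon\sigma)$. Apply $\mu_f$, project to $\bar M_\C$, divide by $\varepsilon$ and let $\varepsilon\to0$. This gives $\bar\sigma=\mu_{f_G}(\psi_G(\bar\sigma))$. So $f_G$ is a birational form with inverse $\psi_G$. Its cone is contained in $\bar C$. By Lemma~\ref{lem:faces}(1), the facet normals of this cone lie in $G$, so it equals $\bar C$.

(3) The variety $Y$ is open in an affine bundle over $T_G$ with fibre $\spn F$, so it is irreducible. On a dense open subset we have $s=\psi_G(\bar p)$ and $\Xi(s,p)=\psi(p)$. Hence $\mu_f(\Xi(s,p))=p$ everywhere. Thus $\Xi(s,p)$ determines $p$, and then $s$.
\end{proof}

\subsection{The smooth case}
We first show that one step of the recursion \eqref{eq:step} can be recognised from the polytope.

\begin{lemma}\label{lem:leaf}
Let $f$ be admissible, with $P=\{(p',p_d):p'\in P',\ 0\leq p_d\leq\ell(p')\}$ for an integral affine function $\ell\geq0$ on $P'$. Let $f'=\sum w_mt^m$ be the form of the facet $p_d=0$, and put $x=p_d$, $y=\ell-p_d$. Then for some $b\in\C^*$,
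\[
f=\sum_mw_mt^m(1+bt_d)^{\ell(m)}\qquad\text{and}\qquad D_f=D_{f'}+[x]+[y]-[\ell].
\]
\end{lemma}

\begin{proof}
Let $\alpha$ be the last unit vector. Then $x(\alpha)=1$, $y(\alpha)=-1$, and all other facet normals vanish on $\alpha$. Let $E$ be the edge of $P$ over a vertex of $P'$ at which $\ell>0$. Since $f_E$ is birational, $\psi^\alpha$ restricts to a rational function of degree one on the line $\mathbb{P}\spn E$. By Lemma~\ref{lem:faces}(1) for $f_E$, this function is a multiple of $x/y$. So $\prod\rho^{\epsilon_\rho\rho(\alpha)}$, taken over the negative rows with $\rho(\alpha)\neq0$, is constant on $\spn E$. Two rows that are nonnegative on $E$ and have opposite signs on $\alpha$ cannot be proportional on $\spn E$. Thus no cancellation is possible, and the product is empty.

Therefore all rows other than $x,y$ vanish on $\alpha$, and Lemma~\ref{lem:faces}(2) gives the formula for $D_f$. Also $\psi^\alpha=x/(by)$ for some $b\in\C^*$, that is, $bt_d\,y(\mu_f)=x(\mu_f)$. The coefficients of $f$ therefore satisfy $b\,y(m)w_m=(x(m)+1)w_{m+\alpha}$ for all $m$. This is the recursion for binomial coefficients.
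\end{proof}

\begin{definition}
A \emph{Segre form} is a form equivalent to $\prod_a(1+\sum_{i\in S_a}t_i)$, where the sets $S_a$ partition $\{1,\ldots,d\}$. An irreducible hypersurface $V\subset T$ is \emph{inert} for $f$ if there is a nonzero $\omega\in N$ with $\zeta^\omega V=V$ and $\mu_f(\zeta^\omega t)=\mu_f(t)$ for all $t\in V$ and $\zeta\in\C^*$.
\end{definition}

\begin{proposition}\label{prop:smooth}
Let $f$ be an admissible form with no negative boundary row.
\begin{enumerate}
\item[(1)] The polytope $P$ is smooth.
\item[(2)] If $d\geq1$, then $P$ is as in Lemma~\ref{lem:leaf} in suitable lattice coordinates. The form $f'$ has no negative boundary row, and $\ell$ is either positive on $P'$ or a facet normal of $P'$.
\item[(3)] The form $f$ is equivalent to a Nakajima polynomial. It is a Segre form or has an inert hypersurface.
\end{enumerate}
\end{proposition}

The first half of the proof of (2) combines two known arguments from toric topology, on simple polytopes with small two-dimensional faces \cite{YM} and on matrices with principal minors one \cite{MP,CMS}; see also \cite{CLL}. We include the details.

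\begin{proof}
(1) Apply Lemma~\ref{lem:quot}(1) to a vertex $v$. Here $\lambda$ is the sum of the normals of the facets through $v$. So on each primitive edge direction at $v$, one of these normals equals $1$ and the others vanish. The normals separate edge directions, so distinct edges give distinct normals. Hence the edge directions are linearly independent, there are $d$ of them, and they form a lattice basis dual to the normals.

(2) By Lemma~\ref{lem:faces} and Theorem~\ref{thm:BRS}, each two-dimensional face of $P$ has at most four sides. Fix a vertex $v$, with facet normals $x_1,\ldots,x_d$ and dual edge directions $\alpha_1,\ldots,\alpha_d$. Let $y_i$ be the normal of the facet on which the edge in direction $\alpha_i$ ends.

\emph{Claim 1: every facet normal is one of the $x_i,y_i$.} Let $\mathcal F(v)$ be the set of facets that contain $v$ or a neighbour of $v$. Let $v'$ be adjacent to $v$, and consider a facet that contains a neighbour $v''\neq v$ of $v'$ but does not contain $v'$. It contains a side of the polygon spanned by the edges $v'v$ and $v'v''$. Every side of this polygon contains $v$ or a neighbour of $v$. Hence $\mathcal F(v')\subseteq\mathcal F(v)$, and the claim follows because the graph of $P$ is connected.

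Choose $R\subseteq\{1,\ldots,d\}$ so that the $y_i$ with $i\in R$ list the distinct $y_i$ once each, and let $A=(-y_i(\alpha_j))_{i,j\in R}$.

\emph{Claim 2: all principal minors of $A$ equal $1$.} For $J\subseteq R$ there is a vertex $v_J$ on the facets $y_i$ ($i\in J$) and $x_i$ ($i\notin J$), at which the edge leaving $x_j$ ends on $y_j$ for each $j\in R\setminus J$. This follows by induction on $|J|$. Indeed, the edges at $v_J$ that leave $x_j$ and $x_{j'}$ span a polygon with sides on the four distinct facets $x_j,x_{j'},y_j,y_{j'}$, and this polygon must be a quadrilateral. By smoothness, $x_j$ and $-y_j$ both equal $1$ on the primitive direction from $v_J$ to $v_{J\cup\{j\}}$. The other $d-1$ normals at $v_J$ vanish on this direction. So replacing $x_j$ by $-y_j$ does not change the determinant of their linear parts. This proves the claim.

Draw an arrow $j\to i$ whenever $i\neq j$ and $A_{ij}\neq0$. The principal minor on a shortest directed cycle would be $1$ plus a nonzero product. So there is no cycle, and there is a sink $j$. All facet normals except $x=x_j$ and $y=y_j$ vanish on $\alpha_j$. In coordinates with $p_d=x$ and last unit vector $\alpha_j$, the polytope has the required shape, with $\ell=x+y$.

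By Lemma~\ref{lem:faces}(2), the negative rows of $f'$ come from negative rows of $f$, so none is a boundary row. Suppose that $\ell=k\ell_0$, with $\ell_0$ primitive, vanishes at a vertex of $P'$. The coefficient of $[\ell_0]$ in $D_f$ is then nonnegative. By Lemma~\ref{lem:leaf}, its coefficient in $D_{f'}$ is at least $k$. By Lemma~\ref{lem:faces}, $k=1$ and $\ell$ is a facet normal of $P'$.

(3) We use induction on $d$; for $d=0$ the form is Segre. The first statement follows from (2) and Lemma~\ref{lem:leaf}. After rescaling $t_d$ we have $f=f'\circ\phi$, where $\phi(t',t_d)=(1+t_d)^\ell\,t'$. Hence
\[
\mu_f=\Bigl(\mu_{f'}\circ\phi,\ \tfrac{t_d}{1+t_d}\,\ell(\mu_{f'}\circ\phi)\Bigr).
\]
If $V'$ is inert for $f'$, then the closure of $\phi^{-1}(V')$ is inert for $f$. Otherwise $f'$ is a Segre form, and there are three cases.
\begin{itemize}
\item If $\ell$ is a facet normal of $P'$, we may assume that it is a coordinate $p_i$. Then $f$ arises by the substitution $t_i\mapsto t_i+t_it_d$, and is a Segre form.
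\item If $\ell=u$, then $f=f'\cdot(1+t_d)$ is a Segre form.
\item Otherwise $\ell\geq1$ on $P'$ and $\omega=\ell-u\neq0$. On $\{t_d=-1\}$ only the terms of $f'$ with $\ell(m)=1$ contribute to $\mu_f$. These have $\omega(m)=0$, so $\{t_d=-1\}$ is inert.\qedhere
\end{itemize}
\end{proof}

\subsection{Negative boundary rows}
The next proposition is the key step. It will supply the new factor.

\begin{proposition}\label{prop:key}
Let $f$ be an admissible form with a negative boundary row. There are a nonzero $\omega\in N$ that vanishes at a vertex of $P$, and an irreducible hypersurface $Z\subset T$, such that $f|_Z\neq0$ and
\[
\zeta^\omega Z=Z,\qquad f(\zeta^\omega t)=f(t)\qquad\text{for all }t\in Z,\ \zeta\in\C^*.
\]
\end{proposition}

\begin{proof}
Let $G$ be a minimal face of $K$ that contains a negative row. It is a proper face. Let $F$ be the dual face of $C$, and use the notation of Lemma~\ref{lem:quot}. The form $f_G$ has a negative row but no negative boundary row, so Proposition~\ref{prop:smooth} applies to it.

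For an irreducible hypersurface $V\subset T_G$, let $Y_V=\{(s,p)\in Y:s\in V\}$, and let $Z_V$ be the closure of $\Xi(Y_V)$. No row outside $G$ vanishes identically on $\spn F$. So $Y_V$ is nonempty and irreducible of dimension $d$. Since $\Xi$ is injective, $Z_V$ is an irreducible hypersurface. Moreover $f(\Xi(s,p))=u(p)$, and $u$ is nonconstant along $\spn F$, so $f|_{Z_V}\neq0$.

\emph{Case 1: $f_G$ has an inert hypersurface $V$}, with vector $\omega\in N\cap F^\perp$. Then $(s,p)\mapsto(\zeta^\omega s,p)$ preserves $Y_V$ and the function $u(p)$, and $\Xi$ intertwines it with multiplication by $\zeta^\omega$. So $Z=Z_V$ has the required properties.

\emph{Case 2: $f_G$ is a Segre form.} In suitable coordinates,
\[
f_G=s_0\,g_0g_1\cdots g_k,\qquad g_a=1+\sum_{i\in S_a}s_i.
\]
Let $x_{a,i}$ be the degree in $s_i$ for $i\in S_a$, and put $x_{a,0}=\lambda-\sum_{i\in S_a}x_{a,i}$. The rows in $G$ are the $x_{a,i}$, with exponent $1$, and $\lambda$, with exponent $-k$. Thus $k\geq1$. Let $E_a\subset\bar M_\C$ be the subspace on which all $x_{b,i}$ with $b\neq a$ vanish, and let $L_a\subset M_\C$ be its preimage. Note that $\lambda$ vanishes on $E_a$. Put $\Phi'=\sum_{\rho\notin G}\epsilon_\rho\rho\log\rho$.

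\emph{Claim: for $a=0$ or $a=1$, the Hessian of $\sum_ix_{a,i}\log x_{a,i}+\Phi'$ on $L_a$ is identically degenerate.}

Choose a splitting $M_\C=\spn F\oplus\bar M_\C$, with coordinates $(q,\bar p)$, and a point $q_0$ in the relative interior of $F$. The function $\Phi'$ is holomorphic near $(q_0,0)$. By \eqref{eq:nondeg} for $f_F$, its Hessian in $q$ is nondegenerate there. So we can solve $\partial_q\Phi'=\beta$ for $q=q(\bar p,\beta)$, with $\bar p$ near $0$ and $\beta$ in a small ball around $\partial_q\Phi'(q_0,0)$. Define
\[
\Psi_\beta(\bar p)=\Phi'(q(\bar p,\beta),\bar p)-\beta\cdot q(\bar p,\beta).
\]
Then $\Hess\Psi_\beta$ is the Schur complement of the $q$-block in $\Hess\Phi'$. Hence, for a function $\varphi(\bar p)$ on a subspace $E\subseteq\bar M_\C$,
\begin{equation}\label{eq:schur}
\Hess(\varphi+\Phi')|_{\spn F\oplus E}\text{ is degenerate at }(q(\bar p,\beta),\bar p)
\iff\Hess(\varphi+\Psi_\beta)|_E\text{ is degenerate at }\bar p.
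\end{equation}

Let $F'\supset F$ be the face of $C$ on which $x_{b,i}=0$ for all $b\geq2$ and $i\in S_b$. On $F'$ we have $x_{b,0}=\lambda$ for $b\geq2$. So the rows in $G$ contribute to $f_{F'}$ the function
\[
\sum_ix_{0,i}\log x_{0,i}+\sum_ix_{1,i}\log x_{1,i}-\lambda\log\lambda.
\]
By \eqref{eq:nondeg} for $f_{F'}$ and by \eqref{eq:schur}, the restriction of $\Psi_\beta$ to $\spn{F'}/\spn F$ satisfies the hypothesis of Lemma~\ref{lem:tech}. Hence, for every $\beta$, the function $\Psi_\beta$ is affine on $E_0$ or on $E_1$. Both conditions are analytic in $\beta$, so one of them holds for all $\beta$, say for $E_a$. On $E_a$ we have $\sum_ix_{a,i}=0$. Therefore, at each point $\bar p$, the Hessian of $\sum_ix_{a,i}\log x_{a,i}$ on $E_a$ has the vector $\bar p$ in its kernel. By \eqref{eq:schur}, the Hessian in the claim is degenerate on an open subset of $L_a$. This proves the claim.

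Take $V=V(g_a)$ and $Z=Z_V$. For $(s,p)\in Y_V$ we have $p\in L_a$, and
\[
x_{a,0}(p)=s_0\prod_{b\neq a}g_b(s),\qquad x_{a,i}(p)=s_i\,x_{a,0}(p)\quad(i\in S_a).
\]
So for generic $(s,p)\in Y_V$ and all $m\in M\cap L_a$,
\[
\Xi(s,p)^m=\psi'(p)^m\prod_{i\in S_a\cup\{0\}}x_{a,i}(p)^{x_{a,i}(m)}.
\]
The right-hand side defines a rational map from $L_a$ to the torus $T_a=\Hom(M\cap L_a,\C^*)$. Its logarithmic derivative is the Hessian in the claim, so the map is not dominant. Thus the hypersurface $Z$ does not dominate $T_a$ under the projection $T\to T_a$. The fibres of this projection are irreducible, so $Z$ is a union of fibres. Since $\lambda$ vanishes on $L_a$, we get $\zeta^\lambda Z=Z$. Finally, the derivative of $f$ along this action is $\lambda(\mu_f)$, which equals $\lambda(p)=0$ on $\Xi(Y_V)$. So $Z$ and $\omega=\lambda$ have the required properties.
\end{proof}

\begin{example}
The triangle with $f=1+t_1(1+t_2)^2$ has the negative boundary row $p_1$. The proposition holds with $\omega=p_1$ and $Z=\{t_2=-1\}$. The product $(1+t_2)f$ is again birational, and its Newton polygon is a smooth trapezoid.
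\end{example}

\subsection{Proof of the main theorem}
We return to Laurent polynomials in $t_1,\ldots,t_d$. The factors that we add are not known in advance to have positive coefficients, so we use a weaker condition. For $g\neq0$, let $\|t\|_g$ be the maximum of $t^m$ over the Newton polytope of $g$. Call a real Laurent polynomial $g$ \emph{positive} if $g(t)\geq c\|t\|_g$ on $\R^d_{>0}$ for some $c>0$. Polynomials with positive coefficients are positive.

\begin{lemma}\label{lem:pos}
Products and face polynomials of positive polynomials are positive, and real factors of positive polynomials are positive up to sign. A positive birational polynomial is admissible.
\end{lemma}

\begin{proof}
We have $\|t\|_{gh}=\|t\|_g\|t\|_h$, which settles products. For a face, take a limit along a one-parameter subgroup that selects it. If $gh$ is positive, the bound $|h|\leq c'\|t\|_h$ gives $|g|\geq c''\|t\|_g$ with $c''>0$. In particular $g$ has constant sign on $\R^d_{>0}$.

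Let $f$ be positive and birational, and let $p$ range over a compact subset of the interior of $P$. There is $\delta>0$ such that
\[
\log f(e^z)-p\cdot z\geq\log c+\delta|z|\qquad\text{for all }z\in\R^d.
\]
So the left-hand side has a minimiser $z$, which is bounded uniformly in $p$. The point $t=e^z$ solves $\theta f/f=p$. For generic $p$ it is therefore given by the last $d$ coordinates of $\psi$. Hence these coordinates have no zeros or poles in the interior of $P$. A row that does not occur in them is $\pm u$, which does not vanish on $P$.
\end{proof}

\begin{lemma}\label{lem:count}
A birational Laurent polynomial in $d$ variables has at most $d$ distinct irreducible factors.
\end{lemma}

\begin{proof}
Let $g_1,\ldots,g_k$ be the factors and $U=(\C^*)^d\setminus V(g_1\cdots g_k)$. By Theorem~\ref{thm:huh}, the morphism
\[
\Theta:U\times\C^k\to\C^d\times\C^k,\qquad(t,\kappa)\mapsto\Bigl(\sum_a\kappa_a\,\theta g_a/g_a,\ \kappa\Bigr)
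\]
is birational. Regard $t_i$ and $g_a$ as rational functions of $(p,\kappa)$. They satisfy $\sum\kappa_a\,d\log g_a=\sum p_i\,d\log t_i$. As in Lemma~\ref{lem:horn}, every prime divisor $D$ along which one of them has a zero or pole is the hyperplane defined by
\[
\rho_D=\sum_a\kappa_a\ord_Dg_a-\sum_ip_i\ord_Dt_i.
\]
No nontrivial monomial in the $t_i$ and $g_a$ is constant, so the $\rho_D$ span the dual of $\C^{d+k}$.

Fix a generic $t\in U$. The Jacobian $J(\kappa)$ of $\Theta$ at $(t,\kappa)$ is a nonzero homogeneous polynomial of degree $d$ in $\kappa$. If $J(\kappa)\neq0$, then the inverse of $\Theta$ is regular at $\Theta(t,\kappa)$, so no $\rho_D$ vanishes there. Hence each linear form $\kappa\mapsto\rho_D(\Theta(t,\kappa))$ is nonzero and divides $J$. These forms span the dual of $\C^k$, because $\kappa\mapsto\Theta(t,\kappa)$ is linear and injective. Thus $k\leq d$.
\end{proof}

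\begin{proof}[Proof of Theorem~\ref{thm:main}]
The constants $b_j$ do not affect the model, so (2)$\Rightarrow$(3) is Proposition~\ref{prop:tree}. The implication (3)$\Rightarrow$(1) follows from \cite[Theorem 4.7]{DDPS}, which says that multinomial staged tree models have rational MLE, and Theorem~\ref{thm:GS}.

Assume (1). Then $f_{\A,w}$ is positive and birational. Among its positive birational multiples choose one, $f$, with the largest number of distinct irreducible factors. This is possible by Lemma~\ref{lem:count}, and $f$ is admissible by Lemma~\ref{lem:pos}.

Suppose that $f$ has a negative boundary row, and take $\omega$ and $Z$ from Proposition~\ref{prop:key}. As an affine function on $\Z^d$, the vector $\omega$ is nonzero and vanishes at a vertex. So its linear part $\omega'$ is nonzero. Write $f=\sum_kf^{(k)}$, where $f^{(k)}$ collects the terms with $\omega(m)=k$. The invariance of $f$ on $Z$ means that $f^{(k)}$ vanishes on $Z$ for all $k\neq0$. Let $g$ be a real greatest common divisor of these $f^{(k)}$. It has three properties.
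\begin{itemize}
\item The equation of $Z$ divides $g$ but does not divide $f$.
\item The largest or the smallest value of $\omega$ on the Newton polytope of $f$ is nonzero. So $g$ divides a face polynomial of $f$, and by Lemma~\ref{lem:pos} we may take $g$ to be positive.
\item Both $g$ and $f^{(0)}$ are homogeneous for $\omega'$. So $V(g)\setminus V(f)=V(g)\setminus V(f^{(0)})$ is stable under $\zeta^{\omega'}$. This action of $\C^*$ has no fixed points, so $\chi(V(g)\setminus V(f))=0$.
\end{itemize}
By the last property, the complements of $V(f)$ and $V(fg)$ in $(\C^*)^d$ have the same Euler characteristic. By Theorem~\ref{thm:huh}, $fg$ is birational. It is also positive and has more irreducible factors than $f$, a contradiction.

So $f$ has no negative boundary row. By Proposition~\ref{prop:smooth} it is equivalent to a Nakajima polynomial, and by Lemma~\ref{lem:factor} so is its factor $f_{\A,w}$. This gives (2) with $b_j\in\C^*$. Since $w$ is positive, we may replace each $b_j$ by $|b_j|$.

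For the last statement, fix a presentation $P=P_d$. By Lemma~\ref{lem:leaf} and induction, every admissible polynomial with Newton polytope $P_d$ is obtained from $f_d$ by rescaling the variables and multiplying by a constant.
\end{proof}

\section{Horn matrices and strict linear precision}\label{sec:horn}

We begin with a description of the polytopes that makes no reference to coordinates.

\begin{corollary}
Let $P$ be a lattice polytope whose lattice points affinely generate $\Z^d$. Then $P$ has rational linear precision for some positive weights if and only if the affine toric variety $\operatorname{Spec}\C[K\cap N]$ of the cone over $P$ is a local complete intersection. In this case $P$ has at most $2d$ facets and at most $2^d$ vertices.
\end{corollary}

\begin{proof}
Nakajima's theorem \cite{Nak}, in the form given in \cite[Section 4]{DHZ}, says that this variety is a local complete intersection exactly when $P$ is a Nakajima polytope. Now apply Theorem~\ref{thm:main}. The bounds follow from Definition~\ref{def:nak}.
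\end{proof}

In particular, Example~\ref{ex:low} is the complete list in 3D. Next we turn to Horn matrices.

\begin{theorem}\label{thm:questions}
Let $(\A,w)$ have rational linear precision, where $\A$ affinely generates $\Z^d$ and $d\geq1$.
\begin{enumerate}
\item[(1)] The answer to Question~\ref{q1} is affirmative.
\item[(2)] The answer to Question~\ref{q2} is affirmative if and only if $P$ is smooth.
\end{enumerate}
\end{theorem}

\begin{proof}
The form $f=f_{\A,w}$ is admissible by Lemma~\ref{lem:pos}. Regard $\A$ as a subset of $\{u=1\}$. The MLE at $\nu$ has coordinates $w_m\psi(p)^m/u(p)$, where $p=\sum_m\nu_mm$. So the minimal Horn matrix has one row $(\epsilon\rho(m))_{m\in\A}$ for each term $\epsilon[\rho]$ of $D_f-[u]$. Statement (1) now follows from Lemma~\ref{lem:faces}. Furthermore, $M_{\A,\Sigma_P}$ is a Horn matrix for $(\A,w)$ exactly when
\begin{equation}\label{eq:prim}
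D_f-[u]=\sum_i[h_i]-\sum_I[h_I],
\end{equation}
where $I$ runs over the primitive collections. Each $h_I$ is positive on $P$. So \eqref{eq:prim} implies that $f$ has no negative boundary row, and then $P$ is smooth by Proposition~\ref{prop:smooth}.

Conversely, let $P$ be smooth. In Lemma~\ref{lem:quot}, every cone $\bar C$ is then unimodular. So $f_G$ is linear in suitable coordinates and has no negative rows. Hence $f$ has no negative boundary row. We prove \eqref{eq:prim} for such forms by induction on $d$, starting from $d=0$, where both sides vanish. Use Proposition~\ref{prop:smooth}(2). If $\ell$ is positive on $P'$, then $P$ has the two new facets $x,y$ and the one new primitive collection $\{x,y\}$. If $\ell$ is a facet normal of $P'$, then $\ell$ is replaced by $x,y$, both among the facets and in each primitive collection that contains it. Since $x+y=\ell$, in both cases the right-hand side of \eqref{eq:prim} changes by $[x]+[y]-[\ell]$. By Lemma~\ref{lem:leaf}, so does the left-hand side.
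\end{proof}

\begin{remark}
Part (2) explains the subfamilies of prismatoids in \cite[Table 2]{DDPS}. It also shows that the triangles of $((1+t_1)^e+t_2)^b$ with $e\geq2$, which are not smooth, must be excluded from \cite[Theorem 3.2]{DDPS}.
\end{remark}

Products $k_1\Delta_{d_1}\times\cdots\times k_r\Delta_{d_r}$ of dilated standard simplices are called \emph{B\'ezier simploids}. Clarke and Cox showed that they have strict linear precision \cite[Proposition 4.7]{CC}, conjectured the converse, and proved it for polygons.

\begin{theorem}
Every lattice polytope with strict linear precision is lattice equivalent to a B\'ezier simploid.
\end{theorem}

\begin{proof}
Let $n_i$ be the linear part of $h_i$, and put $t(p)=\prod_ih_i(p)^{n_i}\in(\C^*)^d$. The functions $\prod_ih_i(p)^{h_i(m)}$ and $t(p)^m$ differ by a factor that is independent of $m$. So strict linear precision says that $p\mapsto t(p)$ is a right inverse of $\theta f/f$, where $f=f_{\A,w}$. Thus $f$ is birational, and each of its rows is a facet normal or $u$.

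We show by induction on $d$ that the polytope of any such form is a B\'ezier simploid. Proposition~\ref{prop:smooth}(2) applies. The only possible negative row of $f'$ is $u$, so $P'$ is a B\'ezier simploid. If $\ell$ is a facet normal of $P'$, then passing from $P'$ to $P$ replaces one factor $k\Delta_e$ by $k\Delta_{e+1}$. Otherwise $\ell$ is positive on $P'$. If it were not a multiple of $u$, then by Lemma~\ref{lem:leaf} it would give a negative row of $f$ other than $u$. So $\ell=ku$ and $P=P'\times k\Delta_1$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:main} needs positive weights, as in the definition of a toric patch. The conic in \cite[Theorem 1(3)]{BRS} is birational but is not equivalent to a Nakajima polynomial. We do not classify birational forms with arbitrary complex coefficients.
\end{remark}

\appendix
\section{A lemma on Hessians}\label{app}

Use coordinates $(x,y,\lambda)\in\C^r\times\C^s\times\C$, with $r,s\geq1$. Put $x_0=\lambda-\sum_{i\geq1}x_i$ and $y_0=\lambda-\sum_{j\geq1}y_j$, and let
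\[
\Phi_0=\sum_{i=0}^rx_i\log x_i+\sum_{j=0}^sy_j\log y_j-\lambda\log\lambda.
\]

\begin{lemma}\label{lem:tech}
Let $\Psi$ be holomorphic near the origin. Suppose that $\Hess(\Phi_0+\Psi)$ is nondegenerate at all points near the origin with $\lambda\prod_{i\geq0}x_i\prod_{j\geq0}y_j\neq0$. Then $\Psi(x,0,0)$ or $\Psi(0,y,0)$ is an affine function.
\end{lemma}

\begin{proof}
Up to a constant, the gradient of $\Phi_0$ is the logarithm of the inverse of $\mu_g$, where $g=z(1+\sum\xi_i)(1+\sum\eta_j)$. So the inverse of $\Hess\Phi_0$ is the matrix of second logarithmic derivatives of $g$, namely
\[
W=\begin{pmatrix}\diag(x)&xy^{T}/\lambda&x\\ yx^{T}/\lambda&\diag(y)&y\\ x^{T}&y^{T}&\lambda\end{pmatrix}.
\]
The hypothesis says that $\det(1+W\Hess\Psi)\neq0$ at the stated points.

Subtract the affine part of $\Psi$, and write $\Psi(x,y,0)=\sum_{i+j\geq2}\Psi_{ij}$, with $\Psi_{ij}$ of bidegree $(i,j)$. Suppose that the conclusion fails, so that some $\Psi_{i0}$ and some $\Psi_{0j}$ are nonzero. For real $a,b>0$ put
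\[
c=\min\{ai+bj:\Psi_{ij}\neq0\},\qquad\Psi_*=\sum_{ai+bj=c}\Psi_{ij}.
\]
We can choose $a,b$ so that $c>\max(a,b)$ and $\Psi_*$ depends on both $x$ and $y$. Start with $a=b=1$. If $\Psi_*$ depends on only one group of variables, say $x$, then decrease $b$ until a second term attains the weight $c\geq2$. This happens for some $b>0$, because some $\Psi_{0j}$ is nonzero.

For real $\varepsilon>0$, let $\delta$ be the diagonal map $(x,y,\lambda)\mapsto(\varepsilon^ax,\varepsilon^by,\varepsilon^c\lambda)$. Every term of $\Psi$ that involves $\lambda$ has weight greater than $c$. So, as $\varepsilon\to0$,
\[
\varepsilon^{-c}\,\delta\,(\Hess\Psi)(\delta p)\,\delta\to\Hess\Psi_*,\qquad
\varepsilon^{c}\,\delta^{-1}W(\delta p)\,\delta^{-1}\to W_0(p),
\]
locally uniformly on $\{\lambda\neq0\}$. Here $W_0$ is $W$ with the blocks $\diag(x)$ and $\diag(y)$ replaced by zero; this uses $c>\max(a,b)$. The last row and column of $\Hess\Psi_*$ vanish, and the upper left block of $W_0$ has rank at most two. Therefore
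\begin{equation}\label{eq:limit}
\det(1+W\Hess\Psi)(\delta p)\to\det(1+W_0\Hess\Psi_*)=\Bigl(1+\frac{B_{xy}}{\lambda}\Bigr)^2-\frac{B_{xx}B_{yy}}{\lambda^2}.
\end{equation}
Here $B_{xx},B_{xy},B_{yy}$ are the values of the bilinear form $\Hess\Psi_*$ on the vectors $(x,0)$ and $(0,y)$. By Euler's formula,
\[
B_{xx}=\sum i(i-1)\Psi_{ij},\qquad B_{xy}=\sum ij\,\Psi_{ij},\qquad B_{yy}=\sum j(j-1)\Psi_{ij},
\]
with sums over $ai+bj=c$.

Fix $x,y$ with nonzero coordinates and nonzero coordinate sums. For $\lambda$ in a compact subset of $\C^*$ and small $\varepsilon$, the hypothesis applies at $\delta p$, again because $c>\max(a,b)$. The limit in \eqref{eq:limit} is not identically zero in $\lambda$, so by Hurwitz's theorem it has no zero in $\C^*$. This forces $(\lambda+B_{xy})^2-B_{xx}B_{yy}=\lambda^2$. Hence $B_{xy}=0$ and $B_{xx}B_{yy}=0$ for generic $x,y$, and so identically.

The first equation gives $\Psi_*=\Psi_{i0}+\Psi_{0j}$ with $i,j\geq2$. Both terms are nonzero, because $\Psi_*$ depends on $x$ and on $y$. Then $B_{xx}B_{yy}=i(i-1)j(j-1)\Psi_{i0}\Psi_{0j}\neq0$, a contradiction.
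\end{proof}

\end{document}
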